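# Analog signal separation, one column at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stotz, Riegler and Bölcskei showed that two random signals $y,z$ can be recovered from $Ay+Bz$, for every fixed injective $B$ and almost every $A$, at any rate above the Minkowski dimension compression rate. We give a short, self-contained proof. Each coordinate of $y$ is estimated by the smallest value consistent with the observation. If the estimate is wrong, one can solve for the corresponding column of $A$, which therefore lies in a smooth image of a low-dimensional set. This removes the small-ball inequality on which the earlier elementary proofs rest. It also gives an explicit separator whose measurability takes one sentence to check.

## 1. The theorem

Fix $\lambda,R\in[0,1]$ and real stochastic processes $(Y_i)$ and $(Z_i)$ with an arbitrary joint law. For each $n$ put
$$
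\ell=\lfloor\lambda n\rfloor,\qquad m=n-\ell,\qquad k=\lfloor Rn\rfloor .
$$
Let $\mu$ be the law of $X=(Y_1,\dots,Y_m,Z_1,\dots,Z_\ell)\in\mathbb R^n$.

For a nonempty bounded set $S\subset\mathbb R^n$, let $N_S(\delta)$ be the least number of closed balls of radius $\delta$ that cover $S$. The lower Minkowski dimension of $S$ is
$$
\underline{\dim}_{\rm B}S=\liminf_{\delta\to0}\frac{\log N_S(\delta)}{\log(1/\delta)} .
$$
Open balls give the same dimension. The Minkowski dimension compression rate is
$$
R_{\rm B}(\varepsilon)=\limsup_{n\to\infty}\ \frac1n\,\inf\{\underline{\dim}_{\rm B}S:\ \mu(S)\ge1-\varepsilon\}.
$$

**Theorem 1** ([1, Theorem 1], [2, Theorem 1]). *Let $\varepsilon>0$ and $R>R_{\rm B}(\varepsilon)$. There is an $n_0$, depending only on the source, $\varepsilon$ and $R$, such that the following holds for all $n>n_0$. For every $B\in\mathbb R^{k\times\ell}$ of rank $\ell$ and Lebesgue almost every $A\in\mathbb R^{k\times m}$, there is a Borel map $g:\mathbb R^k\to\mathbb R^n$ with*
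$$
\mathbb P\big[g([A\ B]X)\ne X\big]\le\varepsilon .
$$

The statement in [1] is printed with "$<\varepsilon$". Its proof gives "$\le\varepsilon$", which is also what the journal version [2] states. Section 4 shows that the strict form is false in general, and that for each source it holds for all but countably many $\varepsilon$.

## 2. Earlier proofs and what is new

**Earlier work.** Wu and Verdú [3, Theorem 18] proved the case without a fixed block $B$, for upper Minkowski dimension, using invariant measures on Grassmannians. Stotz, Riegler and Bölcskei [1], and later the same authors with Agustsson [2], proved Theorem 1 by a simpler method inspired by Sauer, Yorke and Casdagli [4].

For the case without $B$, the hypothesis has since been weakened:

- Alberti, Bölcskei, De Lellis, Koliander and Riegler [5] use lower modified Minkowski dimension, through a version of the null-space property of [2].
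- Barański, Gutman and Śpiewak [6, Theorem 3.1] assume only that the source lies in a set of zero $k$-dimensional Hausdorff measure.
- Tasso [7, Theorem 1.2], as part of a Besicovitch–Federer theorem for measures, obtains almost sure injectivity of typical projections whenever the typical projected measure is singular.

The simplest proofs I know are those of [1, 2] and, without $B$, of [6]. They share the following plan.

1. Restrict to a bounded set of matrices and choose $A$ uniformly from it.
2. Prove or quote the small-ball inequality $\mathbb P[\|Au+b\|<\delta]\le C\delta^k/\|u\|^k$ ([1, Lemma 3], [6, Lemma 2.1]).
3. Cover the competing signals by small balls. Turn an exact collision inside a ball into an approximate collision at its centre, and sum the small-ball bounds.
4. Apply Fubini's theorem, and decode by returning the unique consistent signal when there is one.

The last step requires both the collision set and the decoder to be measurable. This is not verified in [1], and [6] treats the collision set in a separate lemma.

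**What is new.** The contribution is the proof in Section 3, which makes two changes.

- Steps 1–3 are replaced by the identity (3) below and the fact that a Lipschitz image of a set of dimension less than $k$ has zero volume in $\mathbb R^k$. We prove that fact where it is used. No random matrix model, norm bound on $A$, small-ball inequality or approximate collision is needed.
- The decoder is the formula (2). One observation shows that both the decoder and its error set are Borel.

The fixed block $B$ needs no separate treatment, because the key lemma allows all columns but one to be arbitrary. The only tools are the mean value inequality and Fubini's theorem.

**Credit for ideas.** Describing bad projections as the image of a small set is the idea behind the secant proof of the easy Whitney embedding theorem [8, Chapter 1, §8]. Freezing all parameters but one in order to determine one coordinate is familiar from the isolation lemma of Mulmuley, Vazirani and Vazirani [9]. The initial choice of a low-dimensional set and the final exchange of $A$ and $x$ are as in [1]. I have not found the argument below in the literature on this theorem.

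## 3. Proof of Theorem 1

Since $k/n\to R>R_{\rm B}(\varepsilon)$, for every large $n$ there is a bounded set $S$ with $\mu(S)\ge1-\varepsilon$ and $\underline{\dim}_{\rm B}S<k$. Fix such an $n$. The closure $K$ of $S$ is compact and has the same covering numbers as $S$. Thus $N_K(\delta)\le\delta^{-s}$ for some $s<k$ and arbitrarily small $\delta$, and so
$$
\mu(K)\ge1-\varepsilon,\qquad \liminf_{\delta\to0}N_K(\delta)\,\delta^k=0. \tag{1}
$$

Given a matrix $H\in\mathbb R^{k\times n}$ with columns $h_1,\dots,h_n$ and an observation $w\in\mathbb R^k$, estimate the $j$th coordinate of the signal by
$$
\gamma_j(H,w)=\inf\{v_j:\ v\in K,\ Hv=w\},\qquad \inf\emptyset=+\infty. \tag{2}
$$
This is a Borel function of $(H,w)$: for each real $c$, the set $\{\gamma_j<c\}$ is $\sigma$-compact, being the image of the $\sigma$-compact set $\mathbb R^{k\times n}\times\{v\in K:v_j<c\}$ under the continuous map $(H,v)\mapsto(H,Hv)$.

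**Lemma.** *Fix $x\in K$, an index $j$, and arbitrary columns $h_i$ for $i\ne j$. Then $\gamma_j(H,Hx)=x_j$ for almost every $h_j\in\mathbb R^k$.*

*Proof.* The point $v=x$ is allowed in the infimum. So if $\gamma_j(H,Hx)\ne x_j$, then $Hv=Hx$ for some $v\in K$ in the open half-space $U=\{v:v_j<x_j\}$. Solving this equation for the $j$th column gives
$$
h_j=f(v),\qquad\text{where}\quad f(v)=\sum_{i\ne j}\frac{v_i-x_i}{x_j-v_j}\,h_i . \tag{3}
$$
The map $f:U\to\mathbb R^k$ does not depend on $h_j$, so it suffices to show that $f(K\cap U)$ is null.

On any closed ball $Q\subset U$, the smooth map $f$ is Lipschitz, say with constant $L$. Hence $f(K\cap Q)$ is covered by $N_K(\delta)$ cubes of side $2L\delta$, and it is null by (1). Countably many such balls cover $U$. ∎

Now write $H=[A\ B]$. For each $j\le m$, the set
$$
\{(A,x)\in\mathbb R^{k\times m}\times K:\ \gamma_j(H,Hx)\ne x_j\}
$$
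is Borel. Integrating first over the $j$th column of $A$, the lemma shows that it is null for $\mathrm{Leb}\otimes\mu$. By Fubini's theorem, almost every $A$ therefore satisfies
$$
\gamma_j(H,Hx)=x_j\quad\text{for all } j\le m\text{ and }\mu\text{-almost every }x\in K. \tag{4}
$$

Fix such an $A$. Let $\hat y(w)=(\gamma_j(H,w))_{j\le m}$, with infinite entries replaced by $0$. Let $C$ be a left inverse of $B$, and define the Borel map
$$
g(w)=\big(\hat y(w),\ C(w-A\hat y(w))\big).
$$
For $\mu$-almost every $x=(y,z)\in K$, (4) gives $\hat y(Hx)=y$, and then $g(Hx)=(y,CBz)=x$. The error probability is thus at most $1-\mu(K)\le\varepsilon$. ∎

The cases $m=0$ and $\ell=0$ are included, with the corresponding block empty. This completes the proof; the remaining sections are complements.

## 4. The strict inequality

**Proposition 2.**

(a) *If $R>R_{\rm B}(\varepsilon')$ for some $\varepsilon'\in(0,\varepsilon)$, then Theorem 1 holds with "$<\varepsilon$". In particular, for each source the strict form of Theorem 1 holds for all but countably many $\varepsilon>0$.*

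(b) *Let $0<\varepsilon<1$ and $0\le\lambda<R<1$. There is a source with $R_{\rm B}(\varepsilon)=0$ such that $\mathbb P[g(HX)\ne X]\ge\varepsilon$ for every $n$, every $H\in\mathbb R^{k\times n}$ and every Borel map $g$.*

*Proof.* (a) For the first claim, apply Theorem 1 with $\varepsilon'$. The function $R_{\rm B}$ is nonincreasing, so it is continuous outside a countable set. At a point of continuity, $R>R_{\rm B}(\varepsilon)$ implies $R>R_{\rm B}(\varepsilon')$ for some $\varepsilon'\in(0,\varepsilon)$.

(b) With probability $1-\varepsilon$, let all the $Y_i$ and $Z_i$ be zero. Otherwise let them be independent standard Gaussians. Then
$$
\mu=(1-\varepsilon)\delta_0+\varepsilon\,\mathcal N(0,I_n),
$$
and the choice $S=\{0\}$ shows that $R_{\rm B}(\varepsilon)=0$.

Since $k<n$, there is a vector $u\ne0$ with $Hu=0$. The Borel set $\{x:g(Hx)=x\}$ meets each line parallel to $u$ in at most one point, so it is Lebesgue null by Fubini's theorem. Its $\mu$-measure is therefore at most $1-\varepsilon$. ∎

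Thus "$\le\varepsilon$" is the best possible bound under the hypotheses of Theorem 1.

## 5. Two by-products

### The null-space property

Propositions 1 and 2 of [1] were not used above, and they follow from the same argument.

**Corollary 3.** *Let $S\subset\mathbb R^n$ be nonempty and bounded with $\underline{\dim}_{\rm B}S<k$, and let $B\in\mathbb R^{k\times \ell}$ have rank $\ell$. Then $S\cap\ker[A\ B]\subset\{0\}$ for almost every $A$.*

*Proof.* The compact set $K=\overline S\cup(-\overline S)\cup\{0\}$ has $N_K\le2N_S+1$, so (1) holds with $\mu=\delta_0$. By (4), almost every $A$ satisfies $\gamma_j(H,0)=0$ for all $j\le m$. For such an $A$, suppose that $v=(y,z)\in S$ and $Hv=0$. Both $v$ and $-v$ are allowed in (2), so $y=0$. Then $Bz=0$, and hence $z=0$. ∎

### Hausdorff measure and arbitrary $B$

The proof also works under the Hausdorff measure hypothesis of [6]. Moreover, recovering $y$ requires no assumption on $B$, not even $\ell\le k$.

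**Theorem 4.** *Let $k\ge1$, let $\mu$ be a Borel probability measure on $\mathbb R^m\times\mathbb R^\ell$, and let $S$ be a Borel set of zero $k$-dimensional Hausdorff measure. For every $B\in\mathbb R^{k\times\ell}$ and almost every $A\in\mathbb R^{k\times m}$, there is a Borel map $\hat y:\mathbb R^k\to\mathbb R^m$ with*
$$
\hat y(Ay+Bz)=y\quad\text{for }\mu\text{-almost every }(y,z)\in S.
$$
*If $B$ has rank $\ell$, then $z$ is recovered in the same sense.*

*Proof.* By inner regularity, choose a $\sigma$-compact set $K\subset S$ with $\mu(S\setminus K)=0$, and define $\gamma_j$ by (2). The proof that $\gamma_j$ is Borel used only that $K$ is $\sigma$-compact.

For every $\eta>0$, the set $K$ has a countable cover by sets $D_r$ with $\sum_r(\operatorname{diam}D_r)^k<\eta$. In the proof of the lemma, $f(K\cap Q)$ is then covered by cubes of side $L\operatorname{diam}D_r$, whose total volume is at most $L^k\eta$. So the lemma holds for this $K$, and (4) follows as before.

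The rank of $B$ was not used to prove (4) or to define $\hat y$. If $B$ has a left inverse $C$, then $z=C(w-Ay)$, where $w=Ay+Bz$. ∎

In particular, taking $m=1$, a single generic column suffices to recover the corresponding coordinate, whatever the other columns are.
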